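# Bringing the resetting demon to its Landauer limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic resetting requires a least amount of work, which is bounded from below by a Landauer limit. The best protocol in the optical-trap experiment of Goerlich et al. stays above that limit even when run infinitely slowly. We determine the minimal work over isothermal machines made of the particle and a finite memory, with measurement and erasure included in the cost. For Poissonian resetting, the minimum is the Landauer limit plus a squared 1-Wasserstein distance divided by the mobility and the mean return time. A memory with three states approaches it. For other waiting-time laws we find a new limit, in general larger, which is set by the position density conditioned on the time left before the next reset. In one dimension, resetting to an exact point has a finite cost. For a free particle under Poissonian resetting, the minimal power is $k_BT$ divided by the mean return time.

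## Introduction

Returning a diffusing particle to its starting point at random times speeds up searches and creates a non-equilibrium steady state [1,2]. Such stochastic resetting (SR) has been realized with optical tweezers [3,4]. Fuchs, Goldt and Seifert bounded its work per reset from below by the mean jump $\Delta f$ of the stochastic free energy [5]. Goerlich et al. tested this Landauer bound with a Szilard-like protocol, which compresses the particle reversibly at each reset [6]. Its cost $w_{\rm rev}$ remained above $\Delta f$. They suggested two causes, the finite precision of the reset and the lack of feedback on the trajectory.

Related results do not close this gap. The least power needed to maintain a given density is known [7,8], but maintaining a density does not require the one-way jumps that define SR. The irreversibility of resetting trajectories has been quantified [9,10], and the work of several return protocols has been computed or optimized [11–15]. Closest to our question are the time–cost trade-offs for a linear return potential [13] and for an optimally dragged trap [14]. Neither counts the cost of detecting the particle.

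We obtain three results:

*(i)* the exact minimal work of SR at any mean return time, for general waiting times, a broad class of potentials and any dimension;

*(ii)* an explicit machine that approaches $\Delta f$ for Poissonian SR, together with a proof that no externally triggered machine goes below $w_{\rm rev}$;

*(iii)* a finite cost for perfectly precise resetting in one dimension, where $w_{\rm rev}$ diverges.

We build on three earlier ideas. Driven systems can perform one-way transitions with vanishing dissipation, using hidden states if necessary [16,17]. Efficient generators of discrete patterns store information about the future of the pattern [18]. Finite-time dissipation is governed by optimal transport [19], which enters here in Beckmann's flow form [20].

## From a physical machine to a resetting process

We set $k_BT=1$, so that the diffusion coefficient $D$ is also the mobility. Between resets, the position $X\in\mathbb R^d$ obeys
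$$dX=-D\nabla V\,ds+\sqrt{2D}\,dB .$$
The waiting times are independent of each other and of $B$. They have density $\psi$, survival function $S$ and mean $1/\lambda$.

Each landing point has law $\rho_0$. The noise and waiting times that follow a landing are independent of the history up to and including it. A landing point may be correlated with earlier positions, as it is after any finite stay in a trap. We treat independent landings below.

Let $\rho_t$ be the density after a time $t$ of diffusion from $\rho_0$. Define
$$P=\lambda\!\int_0^\infty\! S(t)\rho_t\,dt,\qquad \rho_c=\int_0^\infty\!\psi(t)\rho_t\,dt,\qquad P_r=\int_0^\infty\!\frac{\psi(t+r)}{S(r)}\rho_t\,dt. \tag{1}$$
These are the steady density, the density just before a reset, and the density given that the next reset will occur after a time $r$. We write $\mathcal D$ for relative entropy, and
$$F[\rho]=\int\rho\,(V+\ln\rho),\qquad \mathcal I[\rho]=D\int\rho\,|\nabla(V+\ln\rho)|^2 .$$

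We take $\psi$ bounded and piecewise continuous, with finite second moment. We cover two settings.

- **Regular resetting.** $V$ is smooth with bounded Hessian, and $\rho_t$ is smooth and positive. For some $C$ and all $t\ge0$, we have $|\nabla\ln\rho_t|\le C(1+|x|)$, $\int |x|^2\rho_t\le C(1+t)$ and $\mathcal I[\rho_t]\le C$. This includes a Gaussian $\rho_0$ in a harmonic or flat potential, and hence the setting of Ref. [6].
- **Point resetting.** Here $d=1$, $V=\kappa x^2/2$ with $\kappa\ge0$, and $\rho_0=\delta_0$.

A *machine* couples the particle to a memory with finitely many states $m$. The particle obeys $dx=Df_t(x,m)\,dt+\sqrt{2D}\,dW$. The force $f_t$ is $-\nabla E_t(x,m)$ plus a possible non-conservative part. The memory jumps with position-dependent rates. Two opposite rates either both vanish or satisfy
$$\ln(k_{mn}/k_{nm})=E_t(x,m)-E_t(x,n).$$
The energy of an empty state may be infinite.

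The time dependence is a protocol chosen independently of the thermal noise, possibly at random, like the quench times of Ref. [6]. All measurement and feedback therefore pass through $m$ and are paid for. We assume the regularity needed for the standard entropy balance [21], a finite initial entropy, bounded means of $|E|$, $|f|^2$ and $|x|^2$, and the existence of time averages. The mean power $\dot{\mathcal W}$ then equals the mean heat flow.

At each time, the protocol designates some memory states as *free*, and in these $f=-\nabla V$. All other periods are interruptions, of which there are finitely many in any finite time. Cutting them out, as in Ref. [6], gives a decimated trajectory $X_s$ and its noise $B_s$. Some interruptions are marked as resets, by a rule that uses only the protocol and the path during that interruption. Let $R_s$ be the free time left before the next reset, and $\phi$ the fraction of time spent free.

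A sequence of machines *implements* SR with mean return time $t_R$ if:

1. the finite-dimensional laws of $(X,R)$ and the increments of $B$, averaged over free time, converge to those of a stationary resetting process, with $\langle |X|^2\rangle$ bounded;
2. $(1-\phi)/\phi\to\lambda t_R$.

Its work per reset is $w=\liminf \dot{\mathcal W}/(\lambda\phi)$.

## The time left before a reset sets the Landauer limit

Let $\ell$ be the 1-Wasserstein distance between $\rho_c$ and $\rho_0$:
$$\ell=\sup_{|\nabla g|\le1}\int g\,(\rho_c-\rho_0).$$

**Theorem.** *For regular or point resetting and every $t_R>0$, the infimum of the work per reset over all implementations is*
$$\boxed{\;w_{\min}=w_L+\frac{\ell^2}{D\,t_R},\qquad w_L=\int_0^\infty S(r)\,\mathcal I[P_r]\,dr\;} \tag{2}$$

The lower bound is proved in Supplemental Sec. II and the matching construction is given in Secs. III and IV. For regular resetting, Sec. I gives the equivalent form
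$$w_L=F[\rho_0]-F[\rho_c]-\int_0^\infty\psi(r)\,\mathcal D(\rho_0\|P_r)\,dr. \tag{3}$$

The two costs compared in Ref. [6] can be written in the same language:
$$\Delta f=\int(\rho_0-\rho_c)(V+\ln P)=\frac{\mathcal I[P]}{\lambda}, \tag{4}$$
$$w_{\rm rev}=F[\rho_0]-\int_0^\infty\!\psi(t)F[\rho_t]\,dt=\int_0^\infty\! S(t)\,\mathcal I[\rho_t]\,dt. \tag{5}$$
The three costs differ only in what the position is conditioned on. This is nothing for $\Delta f$, the time left for $w_L$, and the time elapsed for $w_{\rm rev}$. Convexity gives
$$\Delta f\le w_L\le w_{\rm rev}. \tag{6}$$

For Poissonian SR, $P_r=P$ and therefore $w_L=\Delta f$. **The bound of Ref. [5] is then tight.** For a Gaussian $\rho_0$ that spreads in a harmonic or flat potential, this is the only such case: every non-exponential $\psi$ has $w_L>\Delta f$ (Sec. I).

For point resetting, the landings are automatically independent, so Eq. (2) is the exact cost of ideal SR. For regular resetting, the particle can be held in the potential $-\ln\rho_0$ for a mean time $t_w$ before release. The achievable cost is then
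$$w_L+\frac{\ell^2}{D\,(t_R-t_w)}. \tag{7}$$
When $t_w$ and $t_R-t_w$ tend to infinity, the landings become independent and the cost tends to $w_L$ (Sec. IV).

## An external trigger cannot reach the limit

Suppose that the protocol fixes the intervals between resets, and that each interval starts with density $\rho_0$ given the protocol. This is the arrangement of Ref. [6]. Allow any memory, and any feedback during the returns.

At a time $t$ after a release, the joint densities satisfy $\sum_m p(\cdot,m)=\rho_t$. The entropy production rate is at least $\sum_m\mathcal I[p(\cdot,m)]$, which by convexity is at least $\mathcal I[\rho_t]$. Integrating over an interval and using Eq. (5) gives
$$w\ge w_{\rm rev}.$$
The Szilard-like protocol is thus optimal among externally triggered machines. Feedback on the trap cannot improve it once the feedback memory is included.

For Poissonian SR, subtracting Eq. (4) from Eq. (5) gives the penalty
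$$w_{\rm rev}-\Delta f=\mathcal D(\rho_0\|P)-\int_0^\infty\psi(t)\,\mathcal D(\rho_t\|P)\,dt .$$
The first term measures how much the position reveals about a reset that has just occurred. The second is the information about the elapsed time that survives until the next reset. Diffusion destroys the difference. To avoid this loss, the machine must decide on resets with its own thermal noise, and clear its record while that record is still correlated with the position.

## A buffer state makes one-way switching reversible

For regular Poissonian SR, consider a free state of density $P$ and a return state of density $q$, with $\int q=\lambda t_R$. The particle is captured at rate $\lambda$ and released at rate $\lambda\rho_0(x)/q(x)$.

We carry out each of these transitions through a third state, the buffer. Each transition has its own train of protocol ticks, of rate $\Lambda\gg\lambda$. At a tick, the machine moves a small part of the probability into the empty buffer, and then empties the buffer into the destination. Both steps are close to equilibrium, with forward and backward fluxes in the ratio $1+1/K$. Nothing can pass from the destination to the source during this operation.

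The result is a thinned Poisson train with the required rate. A tick rarely causes a reset, so the protocol holds almost no information about when resets occur. Section III computes the heat exactly and shows that only friction remains as $\Lambda,K\to\infty$.

The simplest choice is $q=hP$ with $h=\lambda t_R$. It is produced by the return potential $-\ln P-(V+\ln P)/h$. If $\rho_0/P$ is bounded and $\Lambda$ is at least twice both switching rates, the work per reset satisfies
$$w\le\Big(1+\frac1h\Big)\Big[\Delta f+\frac\lambda\Lambda\Big(1+\int\frac{\rho_0^2}{P}\Big)\Big]+\frac4K. \tag{8}$$
This already tends to $\Delta f$ for large $h$, $\Lambda$ and $K$.

To reach Eq. (2) at finite $t_R$, the returning probability must instead move at constant speed along the shortest flow. For non-Poissonian SR, the free state is replaced by a countdown to the next reset.

## Perfect resetting has a finite cost

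Take Poissonian SR in $V=\kappa_{\min}x^2/2$, with $\rho_0$ the equilibrium density at stiffness $\kappa_{\max}>\kappa_{\min}$. Set
$$\tau_{\min}=\frac1{D\kappa_{\min}},\qquad \alpha=\frac{\lambda\tau_{\min}}2,\qquad z=1-\frac{\kappa_{\min}}{\kappa_{\max}}.$$
Section V shows that
$$w_{\rm rev}\ge\frac{-\ln(1-z)-z}{2+\alpha},\qquad w_L\le\ln\Big[1+2\alpha\ln\frac{2}{1+\sqrt{1-z^2}}\Big]. \tag{9}$$
As $\kappa_{\max}\to\infty$, the first cost diverges and the second stays bounded. Improving the precision therefore cannot close the gap found in Ref. [6].

The reversible experiment of Ref. [6] used $\kappa_{\min}=8.18$ pN/µm, $\kappa_{\max}=78.90$ pN/µm, $\tau_{\min}=3.1$ ms and $1/\lambda=5$ ms. Inserting these values in Eqs. (2), (9) and (S7) gives:

| Implementation | Mean return time | Work per reset |
|---|---|---|
| Szilard-like protocol [6] | infinite | $>0.59\,k_BT$ |
| Optimal machine, same precision | infinite | $<0.19\,k_BT$ |
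| Optimal machine, point resetting | 10 ms | $<0.52\,k_BT$ |

For point resetting of a free particle, $P\propto e^{-|x|\sqrt{\lambda/D}}$ [1]. Hence $\Delta f=1$ and $\ell^2=D/\lambda$. A cycle lasts $1/\lambda+t_R$ on average. Restoring units,
$$w_{\min}=k_BT\Big(1+\frac1{\lambda t_R}\Big),\qquad \dot{\mathcal W}_{\min}=\frac{k_BT}{t_R}. \tag{10}$$
The minimal power depends on neither $D$ nor $\lambda$.

The term $k_BT/\lambda t_R$ is the mechanical work of the linear return potential of Ref. [13] when no target is present. Equation (10) shows that a complete machine needs exactly one more $k_BT$ per reset. The fixed-duration drag of Ref. [14] costs $2k_BT/\lambda t_R$ before its measurement is paid for, which already exceeds Eq. (10) when $\lambda t_R<1$.

## Conclusion

The minimal work of SR is the sum of an informational term and a transport term. For Poissonian SR, the first is the bound of Ref. [5], and the gap found in Ref. [6] is the price of triggering resets from outside. For other waiting times, the limit is $w_L$.

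Equation (2) is an infimum. Our construction approaches it with freely shaped forces and a memory much faster than the particle, and it treats the protocol as an ideal work source. We have not determined the optimum when the memory rates are bounded. Nor have we determined the finite-time optimum when landings of nonzero width must be exactly independent, although Eq. (2) remains a lower bound there.

---

# Supplemental Material

Call a function $p$ *tame* if it is smooth and positive, $\int(1+|x|^2)p<\infty$, and $|\nabla\ln p|\le C(1+|x|)$. Then $|\ln p|\le C'(1+|x|^2)$. For regular resetting, the densities (1) are tame. Integrations by parts with tame densities are justified by a cutoff at radius $L$ whose gradient is $O(1/L)$.

## I. Free-energy identities

Let $\mathcal L\rho=D\nabla\cdot(\nabla\rho+\rho\nabla V)$. Integration by parts gives
$$\int(V+\ln\rho)\,\mathcal L\rho=-\mathcal I[\rho].$$
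Since $\partial_t\rho_t=\mathcal L\rho_t$, we have $dF[\rho_t]/dt=-\mathcal I[\rho_t]$, which proves Eq. (5). Also $\mathcal LP=\lambda(\rho_c-\rho_0)$, which proves Eq. (4).

From $S(r)P_r=\int_r^\infty\psi(\tau)\rho_{\tau-r}\,d\tau$ we obtain
$$S\,\partial_rP_r=-\psi\,(\rho_0-P_r)-S\,\mathcal LP_r .$$
Therefore
$$\frac{d}{dr}\big(S\,F[P_r]\big)=S\,\mathcal I[P_r]-\psi\int\rho_0\,(V+\ln P_r).$$
The uniform gradient bound and the Gaussian bound on entropy give $|F[P_r]|\le C\int(1+|x|^2)P_r$. Thus $S|F[P_r]|\le C\int_r^\infty(1+\tau)\psi\,d\tau$, which tends to zero. At $r=0$, $P_r=\rho_c$. Integrating over $r$ proves Eq. (3).

The functional $\mathcal I$ is convex and homogeneous of degree one. Applying it to $P=\lambda\int SP_r\,dr$ and to $SP_r=\int\psi(t+r)\rho_t\,dt$ proves Eq. (6).

The equality $\Delta f=w_L$ requires $\nabla\ln P_r=\nabla\ln P$, and hence $P_r=P$, for almost every $r$ with $S(r)>0$. Suppose the $\rho_t$ are centered Gaussians of strictly increasing variance. The Fourier transform of a mixture of them is a Laplace transform of its mixing law, and so determines that law. Then $\psi(t+r)/S(r)$ does not depend on $r$. Hence $S(t+r)=S(t)S(r)$, and $\psi$ is exponential.

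## II. Lower bound for every machine

Fix the protocol. Let $p_t(x,m)$ be the joint density and $v=D(f-\nabla\ln p_t)$ the local mean velocity. The entropy production rate is $\langle|v|^2\rangle/D$ plus a non-negative jump term [21]. The entropy is bounded above, because the second moment is bounded. So, for any random vector $H_t$,
$$\dot{\mathcal W}\ge\overline{|v|^2}/D\ge\overline{2H\cdot v-D|H|^2}. \tag{S1}$$
The bar averages over time, noise and protocol. We write $\mathbb E$ for the average per unit free time, and choose $H$ separately in free periods and in interruptions.

**A backward martingale.** We use the time-reversal argument for diffusions [22]. For a test function $g$ and $u<t$, let
$$U_u(x,m)=\langle g(x_t,m_t)\mid x_u=x,\ m_u=m\rangle .$$
The martingale $U_u(x_u,m_u)$ has covariation $\sqrt{2D}\,\nabla U_u\,du$ with $W$. The memory jumps do not contribute to it. Integrating by parts in $x$,
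$$\big\langle g\,(W_t-W_{t'})\big\rangle=\sqrt{2D}\int_{t'}^t\langle\nabla U_u\rangle\,du=-\sqrt{2D}\,\Big\langle g\int_{t'}^t\nabla\ln p_u\,du\Big\rangle .$$
Define $d\widehat W=dW+\sqrt{2D}\,\nabla\ln p_t\,dt$. Its increments before $t$ have zero mean given $(x_t,m_t)$. By the Markov property, they have zero mean given the whole future. So $\widehat W$ is a continuous backward martingale.

**Free periods.** Take a smooth, compactly supported vector field $G(x,r)$ and set $G_s=G(X_s,R_s)$. With $s(t)$ the accumulated free time, choose
$$H_t=\mathbf 1_{\rm free}(t)\,\frac1\delta\int_0^\delta G_{s(t)+u}\,du .$$
This process is bounded and is determined by the path from $t$ onward. It has locally bounded variation, so its forward and backward stochastic integrals coincide. Thus $\langle\int H\cdot d\widehat W\rangle=0$. Since $f=-\nabla V$ wherever $H\neq0$,
$$\Big\langle\int 2H\cdot v\,dt\Big\rangle=\Big\langle\sqrt{2D}\int H\cdot dW-2D\int H\cdot\nabla V\,dt\Big\rangle .$$
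Pass to free time, exchange the order of integration, and apply Jensen's inequality to $|H|^2$. Boundary terms vanish in the time average. The free periods contribute to $\dot{\mathcal W}/\phi$ at least
$$\frac{\sqrt{2D}}\delta\,\mathbb E\big[G_s\cdot(B_s-B_{s-\delta})\big]-\frac{2D}\delta\int_0^\delta\mathbb E\big[G_s\cdot\nabla V(X_{s-u})\big]du-D\,\mathbb E|G_s|^2 . \tag{S2}$$
This expression involves only the decimated process. Bounded second moments give uniform integrability, so along an implementation it converges to its value for the resetting process.

Now let $\delta\to0$ for that process. A reset in $[s-\delta,s]$ has probability $O(\delta)$ and is independent of the noise increment. It therefore contributes $O(\delta^{1/2})$ to the first term. Without such a reset, a Taylor expansion of $G$ about $X_{s-\delta}$ shows that the first term tends to $2D\,\mathbb E[\nabla\cdot G]$. The pair $(X,R)$ has density $\lambda S(r)P_r(x)$, so (S2) tends to
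$$\lambda D\int dr\,S(r)\int dx\,P_r\,\big(2\nabla\cdot G-2G\cdot\nabla V-|G|^2\big).$$
The supremum over $G$ is $\lambda w_L$. This is the variational form of the Fisher information, whose optimizer is $G=-\nabla(V+\ln P_r)$.

**Interruptions.** Take $g$ smooth and compactly supported with $|\nabla g|\le1$, and choose $H=-c\nabla g(x_t)$. The time average of $d\langle g\rangle/dt=\langle\nabla g\cdot v\rangle$ vanishes. Hence
$$-\frac1\phi\,\overline{\mathbf 1_{\rm not\ free}\nabla g\cdot v}=\frac1\phi\,\overline{\mathbf 1_{\rm free}\nabla g\cdot v}=D\,\mathbb E\big[\nabla^2g-\nabla g\cdot\nabla V\big].$$
Along an implementation, the right side tends to $\lambda\int g\,(\rho_c-\rho_0)$. In the limit, the interruptions therefore contribute to $\dot{\mathcal W}/\phi$ at least
$$2c\lambda\int g\,(\rho_c-\rho_0)-Dc^2\lambda t_R .$$
Smooth compactly supported $g$ suffice in the definition of $\ell$, since first moments are finite. The supremum over $g$ and $c$ is thus $\lambda\ell^2/(Dt_R)$.

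Adding the two contributions proves $w\ge w_L+\ell^2/(Dt_R)$. The argument does not use the regularity of $\rho_0$. Taking $c=0$ shows that $w\ge w_L$ also holds when $t_R=\infty$.

## III. Exact cost of one-way switching

Consider a stationary diffusion with finitely many internal states and smooth forces $f_m$ of at most linear growth. Each directed transition $e=(m\to n)$ has a bounded rate $r_e(x)$. No detailed balance is assumed. Suppose that the stationary densities $p_m$ and the fluxes $\Phi_e=r_ep_m$ are tame, and normalize the total free mass to one. Let $j_m=D(f_mp_m-\nabla p_m)$.

**Lemma.** *There are machines with one extra memory state whose trajectories converge in law to this process, and whose work per unit free time converges to $\sum_m\int|j_m|^2/(Dp_m)$.*

**The operation.** Give each transition an independent Poisson train of ticks, of rate $\Lambda\ge2\max_e\sup r_e$. Between ticks, the memory is locked and the force is $f_m$. At a tick of $e=(m\to n)$, all trains pause for an operation of duration $2\epsilon$, which counts as an interruption.

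Set $b=\Phi_e/\Lambda$ and denote the buffer by $*$. Let $u$ run linearly from 0 to 1 in each half of the operation. We prescribe the densities
$$\text{first half:}\quad p_m(u)=p_m-ub,\qquad p_*(u)=ub,$$
$$\text{second half:}\quad p_*(u)=(1-u)b,\qquad p_n(u)=p_n+ub .$$
All other densities stay constant within each half. In each half, one state is a donor and one is a receiver. We choose the energies and the only nonzero rates as
$$E(x,k)=-\ln p_k(x,u)+\eta\,\mathbf 1_{k=\rm donor},\qquad \eta=\ln(1+1/K),$$
$$k_{\rm don\to rec}=\frac{(K+1)\,b}{\epsilon\,p_{\rm don}(u)},\qquad k_{\rm rec\to don}=\frac{K\,b}{\epsilon\,p_{\rm rec}(u)} .$$
These rates satisfy local detailed balance. For the prescribed densities, every spatial current vanishes and the net memory flux is $b/\epsilon$. So the prescribed densities solve the joint Fokker–Planck equation exactly, for every $\epsilon$.

The forces grow at most linearly, and the rates are bounded away from the ends of each half. The solution is therefore unique, by $L^1$ contraction and continuity at the ends. The operation maps $p$ to the density $p^e$ in which $b$ has moved from $m$ to $n$.

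**The trajectories.** In the clock that omits the operations, the stationary equation is
$$0=-\nabla\cdot j_k+\Lambda\sum_e(p^e-p)_k. \tag{S3}$$
This is the stationary equation of the target process. Hence $p$ is stationary for the machine, and it is also the density seen by a Poisson tick.

Let $\epsilon\to0$ at fixed $\Lambda$ and $K$. The displacement during an operation tends to zero. In the variable $u$, the rates are independent of $\epsilon$ and continuous in $x$. They are locally bounded, except for the exit rates of the buffer, which do not depend on $x$. So the operation converges to the same operation at frozen $x$.

At frozen $x$, the buffer starts empty and first communicates only with $m$. A particle in $m$ therefore ends the first half in the buffer with probability $b/p_m=r_e/\Lambda$. The buffer then communicates only with $n$, and its non-integrable exit rate empties it with certainty. The net effect is the transition $m\to n$ with probability $r_e/\Lambda$, and nothing else. Poisson thinning gives exactly the rate $r_e(x)$. The fraction of time spent in operations tends to zero.

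**The heat.** Mean heat is linear in the density, so we may compute it with the density averaged over ticks. An operation produces the entropy $2\eta\int b$. It therefore releases the heat
$$2\eta\int b+\sum_k\int\big(p_k^e\ln p_k^e-p_k\ln p_k\big).$$
Between operations, the heat flow is $\sum_k\int j_k\cdot f_k$. Using $f_k=j_k/(Dp_k)+\nabla\ln p_k$ and Eq. (S3), this equals
$$\sum_k\int\frac{|j_k|^2}{Dp_k}-\Lambda\sum_{e,k}\int(p^e-p)_k\ln p_k .$$
Adding the two, the work per unit free time is exactly
$$\sum_k\int\frac{|j_k|^2}{Dp_k}+\Lambda\sum_e\mathcal D(p^e\|p)+2\ln\Big(1+\frac1K\Big)\sum_e\int\Phi_e . \tag{S4}$$

For $y>-1$ we have $(1+y)\ln(1+y)-y\le y\ln(1+y)\le y^2$. Hence
$$\Lambda\,\mathcal D(p^e\|p)\le\int\Phi_e\ln\frac{1+\Phi_e/(\Lambda p_n)}{1-\Phi_e/(\Lambda p_m)} .$$
The integrand decreases to zero as $\Lambda\to\infty$, and it is integrable by tameness. The last two terms of Eq. (S4) thus vanish as $\Lambda,K\to\infty$. This proves the lemma. ∎

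Only the first of the two elementary inequalities was used here, and the second, $y\ln(1+y)\le y^2$, holds only for $y\ge0$. For Eq. (8) we need a bound valid for both signs. From $\ln(1+y)\le y$ we get directly $(1+y)\ln(1+y)-y\le y^2$ for all $y>-1$. This gives
$$\Lambda\,\mathcal D(p^e\|p)\le\frac1\Lambda\int\Phi_e^2\Big(\frac1{p_m}+\frac1{p_n}\Big). \tag{S5}$$
The machine of Eq. (8) has densities $P$ and $hP$, opposite currents in the two states, and fluxes $\lambda P$ and $\lambda\rho_0$. Equations (4), (S4) and (S5) then give Eq. (8).

## IV. Machines that approach the minimum

By the lemma, it suffices to build switching diffusions whose frictional cost approaches Eq. (2). We begin with regular resetting.

**Free states.** For Poissonian SR, use one free state of density $P$. Its cost is $\mathcal I[P]=\lambda w_L$.

In general, fix a step $\Delta$. At each release, draw an integer $k\le\lceil\Delta^{-2}\rceil$ with probability $\psi_k\propto\int_{(k-1)\Delta}^{k\Delta}\psi$. Decrease $k$ by one at rate $1/\Delta$, and capture the particle when $k$ reaches zero. The waiting times are independent. Their law converges to $\psi$, together with its first two moments. Call their mean $1/\lambda_\Delta$. After unused states are dropped, the densities are tame and equal to
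$$p_k=\lambda_\Delta\int_0^\infty dt\,\rho_t\sum_{i\ge0}\psi_{k+i}\,\pi_i(t),\qquad \pi_i(t)=e^{-t/\Delta}\frac{(t/\Delta)^i}{i!}.$$

We claim that $\sum_k\mathcal I[p_k]\to\lambda w_L$ as $\Delta\to0$. Let $\xi(t,x)=\nabla(V+\ln\rho_t)$. For a probability density $M(t,r)$, draw $(t,r)$ from $M$ and then $x$ from $\rho_t$. Let $N_M(\xi)$ be the $L^2$ norm of the conditional mean of $\xi$ given $(x,r)$. Then
$$\lambda w_L=D\,N_M(\xi)^2,\qquad \sum_k\mathcal I[p_k]=D\,N_{M_\Delta}(\xi)^2,$$
where
$$M=\lambda\psi(t+r),\qquad M_\Delta=\frac{\lambda_\Delta}\Delta\sum_i\psi_{\lceil r/\Delta\rceil+i}\,\pi_i(t).$$
Under $\pi_i(t)$, the quantity $i\Delta$ concentrates at $t$. Since $\psi$ is bounded and piecewise continuous, $M_\Delta\to M$ almost everywhere. Scheffé's lemma gives convergence in $L^1$.

If $|\xi|\le c$, then $N_M(\xi)^2$ is the supremum of $\langle2G\cdot\xi-|G|^2\rangle$ over fields $G(x,r)$ with $|G|\le c$. Therefore
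$$|N_{M_\Delta}(\xi)^2-N_M(\xi)^2|\le3c^2\,\|M_\Delta-M\|_1\to0 .$$
For unbounded $\xi$, truncate it at level $c$. This changes $N_{M_\Delta}$ by at most $(\int M_\Delta\, e_c)^{1/2}$, where
$$e_c(t)=\int_{|\xi|>c}\rho_t|\xi|^2\le C/D .$$
The same holds for $N_M$. Letting $\Delta\to0$ and then $c\to\infty$ proves the claim.

**The return flow.** In this paragraph and the next, $P$, $\rho_c$, $\lambda$ and $\ell$ refer to the countdown process. They converge to their target values as $\Delta\to0$, by the moment bounds. The total free current $j=-DP\nabla(V+\ln P)$ satisfies $\nabla\cdot j=\lambda(\rho_0-\rho_c)$.

Choose the return current $J=Z-j$, where $Z$ is smooth, compactly supported and divergence-free. By the Hahn–Banach theorem, $\inf_Z\int|J|$ equals the supremum of $\int G\cdot j$ over fields with $|G|\le1$ that are orthogonal to all such $Z$. By de Rham's theorem, these fields are the gradients of 1-Lipschitz functions $g$. Since $\int\nabla g\cdot j=\lambda\int g\,(\rho_c-\rho_0)$,
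$$\inf_Z\int|J|=\lambda\ell. \tag{S6}$$

**The return state.** Let $\chi_L\in[0,1]$ be a smooth, compactly supported cutoff equal to one on $|x|\le L$. For $\zeta>0$, define
$$\tilde q=\chi_L\sqrt{|J|^2+\zeta^2P^2}+\zeta(P+\rho_0),\qquad q=\lambda t_R\,\frac{\tilde q}{\int\tilde q}.$$
Use the force $J/(Dq)+\nabla\ln q$, which is conservative when $d=1$. Release the particle into state $k$ at rate $\lambda\psi_k\rho_0/q$.

The density $q$ is tame, the force grows at most linearly, and the release rates are bounded. Since $\nabla\cdot J=\lambda(\rho_c-\rho_0)$, the density $q$ is stationary. The release flux shows that each landing point has law $\rho_0$ and is independent of $k$. Moreover,
$$\int\tilde q\le\int|J|+3\zeta,\qquad \int\frac{|J|^2}{\tilde q}\le\int|J|+\frac1\zeta\int_{|x|>L}\frac{|J|^2}{P}.$$
The last integral vanishes as $L\to\infty$, because $\mathcal I[P]<\infty$. Now let $\zeta\to0$ and use Eq. (S6). The return cost $\int|J|^2/(Dq)$ comes arbitrarily close to $\lambda\ell^2/(Dt_R)$.

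Apply the lemma, and mark as resets the interruptions that include some time between operations. The decimated laws are tight, because the landing law is fixed and the waiting-time laws converge. The required independence properties pass to the limit. A diagonal subsequence therefore implements SR at the cost (2).

**Point resetting.** Replace $\delta_0$ by its evolution over a short time $\sigma$. This is a Gaussian, so the regular case applies. Each $P_r$ is replaced by its own evolution over the time $\sigma$. For convex $V$, the functional $\mathcal I$ does not increase along the Fokker–Planck flow [23]. Hence $w_L^\sigma\le w_L$. As $\sigma\to0$, we have $\ell_\sigma\to\ell$, and the process converges to point resetting. Together with Sec. II, this completes the proof of the theorem. ∎

**Independent landings.** Insert a holding state before release, with force $\nabla\ln\rho_0$ and constant exit rate $1/t_w$. It receives the flux $\lambda\rho_0$, so its density is $\lambda t_w\rho_0$. It carries no current and adds no frictional cost. The return state now has mass $\lambda(t_R-t_w)$, which gives Eq. (7).

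Diffusion in $-\ln\rho_0$ converges to $\rho_0$ in total variation from every starting point. The entry point has law $\rho_0$, whatever the other parameters. By dominated convergence, the mean total-variation distance between $\rho_0$ and the law of a landing given the earlier history tends to zero as $t_w\to\infty$. Any finite number of successive landings therefore become independent.

## V. Harmonic trap

Let $P_{\rm eq}\propto e^{-V}$ and $y=e^{-2t/\tau_{\min}}$. In units of the equilibrium variance, $\rho_t$ has variance $1-zy$. Hence
$$\mathcal D(\rho_t\|P_{\rm eq})=\frac12\sum_{n\ge2}\frac{(zy)^n}{n}.$$
For an exponential waiting time, $\langle y^n\rangle=\alpha/(\alpha+n)$. Equation (5) becomes
$$w_{\rm rev}=\mathcal D(\rho_0\|P_{\rm eq})-\big\langle\mathcal D(\rho_t\|P_{\rm eq})\big\rangle=\frac12\sum_{n\ge2}\frac{z^n}{n+\alpha}.$$
The middle expression is the reversible power of Ref. [6] divided by $\lambda$. Since $n/(n+\alpha)\ge2/(2+\alpha)$, the first bound in Eq. (9) follows.

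Next, $\Delta f=\int\rho_0\ln(P/P_{\rm eq})-\mathcal D(P\|P_{\rm eq})$. Jensen's inequality and a Gaussian integral give
$$e^{\Delta f}\le\int\frac{\rho_0P}{P_{\rm eq}}=\big\langle(1-z^2y)^{-1/2}\big\rangle\le1+\alpha\sum_{n\ge1}\binom{2n}{n}\frac{z^{2n}}{4^n\,n}.$$
The sum equals $2\ln[2/(1+\sqrt{1-z^2})]$. This proves the second bound.

For Poissonian point resetting, $P$ is continuous and the current jumps by $\lambda$ at the origin. Integration by parts on each half-line gives
$$\frac{\mathcal I[P]}\lambda=\ln P(0)-F[P]=\Delta f ,$$
including when $\kappa=0$. For $\kappa>0$, the second bound in Eq. (9) therefore holds with $z=1$. Finally, $\ell=\int|x|P$, and a Beta integral gives
$$\frac{\ell^2}{D}=\frac{2\tau_{\min}}{\pi}\big\langle\sqrt{1-y}\big\rangle^2=\frac{\tau_{\min}}2\left[\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+3/2)}\right]^2. \tag{S7}$$

The table uses $\alpha=0.31$ and $z\simeq0.896$. Its last row uses $\ln(1+2\alpha\ln2)<0.36$ and $\ell^2/D<1.55$ ms.
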